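\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\til}{\tilde}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tLg}{\tilde{\mathfrak{g}}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title[A formula for Shalika germs]{An elementary proof of a formula for Shalika germs of ramified unitary groups}
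\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of Tsai's formula for the stable Shalika germs of ramified quasi-split unitary groups at nilpotent orbits with two Jordan blocks. The germ is the constant term of the volume of a large ball in a space of binary hermitian forms over a polynomial ring, and we compute this volume with the reduction step for binary forms. The argument is the same for odd and even unitary groups and for all odd residue characteristics. It does not use pencils of quadrics, the homogeneity theorem of Waldspurger and DeBacker, or Ranga Rao's formula.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
We first recall the groups, the elements and the germs involved, and state the formula. We then compare our proof with the original one and say where its ingredients come from.

Let $F$ be a non-archimedean local field whose residue field $k$ has odd order $q$. Let $E=F(\varpi)$, where $\pi=\varpi^2$ is a uniformizer of $F$, and write $*$ for the conjugation of $E/F$. Let $n\ge1$, with $\mathrm{char}(F)=0$ or $\mathrm{char}(F)>n$. Give $\til V=E^n$ the hermitian form $\pair{u}{v}=\sum_i u_iv_{n+1-i}^*$. Its unitary group $\tG$ is quasi-split, and we put $\tLg=\mathrm{Lie}\,\tG$.

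Take $\til T\in\tLg(F)$ such that $\varpi\til T$ has entries in $\CO_E$ and its reduction $T$ has separable characteristic polynomial $p_T\in k[x]$. These are the elements of depth $-\frac12$ considered in \cite{Tsai}. The smooth projective curve $C_T$ with equation $y^2=p_T(x)$ has genus $g=\floor{\frac{n-1}{2}}$. Arrange the Frobenius eigenvalues on its $\ell$-adic $H^1$ in pairs $\lambda_i,\lambda_i'$ with product $q$, for $1\le i\le g$, and put $\lambda_0=1$, $\lambda_0'=q$. Let $I$ be $\{1,\dots,g\}$ for odd $n$ and $\{0,\dots,g\}$ for even $n$, so that $\#I=\floor{n/2}$. Define $a_m(T)$ by
\[\sum_m a_m(T)u^m=\prod_{i\in I}\bigl(1-(\lambda_i+\lambda_i')u\bigr).\]

We write $J(\til X,f)$ for orbital integrals, normalized as in Appendix \ref{norm}. For regular semisimple $\til X$, the {\bf Shalika germs} $\Gamma_\CO(\til X)$ are the coefficients in Shalika's expansion
\begin{equation}\label{Shalika}
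J(\til X,f)=\sum_{\CO}\Gamma_\CO(\til X)J(\CO,f).
\end{equation}
Here $\CO$ runs over the finitely many nilpotent orbits, and $f\in C_c^\infty(\tLg(F))$ is any function invariant under translation by a sufficiently large lattice (\cite{Sh}; see \cite[Sec.~1 and App.~C]{Tsai} for the present setting). A superscript $st$ denotes the sum over the orbits in the stable orbit of $\til X$, that is, over the orbits with the same characteristic polynomial.

\begin{theorem}\label{main}
Let $0\le m\le n/2$ and let $\til N\in\tLg(F)$ be nilpotent with Jordan blocks of sizes $n-m$ and $m$. Then
\[\Gamma^{st}_{\til N}(\til T)=\epsilon(\til N)^m\,a_m(T),\]
where $\epsilon(\til N)=\pm1$ is defined in subsection \ref{sign}. The factor $\epsilon(\til N)^m$ is $1$ unless $n$ and $m$ are both odd. In that case there are two such orbits, and their signs are opposite.
\end{theorem}

The case $m=1$ is due to Hales \cite{Hales}, and the general case is the main theorem of Tsai \cite[Thms.~1.1, 4.1 and 4.11]{Tsai}. Tsai obtains test functions from the homogeneity theorem \cite{De,Wa}. He evaluates the left side of (\ref{Shalika}) through Wang's theory of pencils of quadrics \cite{Wang}, and the right side through Ranga Rao's formula \cite{RR} and an enumeration in a Weyl group. Even $n$ needs a separate computation, and small residue characteristic needs a comparison with a general algorithm for germs. We know of no other proof. The non-stable germs and the applications in \cite{Tsai} are not treated here.

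Our proof starts from the equation
\[P=ac+\alpha bb^*,\qquad a,c\in F[x]\text{ monic},\quad b\in E[x],\quad \deg b<\deg c=m,\]
where $\alpha$ is a unit and $P=\det(x-\varpi\til T)$. Its solutions form the fiber over $P$ of a transverse slice at $\til N$. In Section \ref{secgeom} we show that the germ is the constant term, as a function of $\rho$, of the volume $v_m(P,\rho)$ of a ball of radius $\rho$ in this fiber.

Section \ref{seccompute} establishes three facts about these volumes. At $\rho=1$ their generating series is essentially the zeta function of $C_T$. Multiplying $P$ by $x^2$ multiplies this series by $1+qt^2$. Finally, as $\rho$ grows, the volumes for $P$ and for the powers of $x$ obey the same recursion. The last two facts come from one change of variables, which exchanges the roles of $a$ and $c$. The theorem then amounts to expanding $\prod_{i\in I}\bigl((1+qt^2)-(\lambda_i+\lambda_i')t\bigr)$.

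Several ideas are borrowed. The slice is a hermitian form of Arnold's versal deformation \cite{Ar}; its description by polynomials is in Manolescu \cite[Sec.~2.1]{Ma}, following Seidel and Smith \cite{SeS}. That symmetric powers of $C_T$ arise from orbits with two Jordan blocks was observed by Thorne, see \cite[Rem.~3.8]{Tsai}. Reading germs from the asymptotics of fiber integrals goes back to Langlands \cite{La}. Our point count is a count of Mumford's triples \cite{Mu}, and our generating series is analogous to the zeta functions of binary hermitian forms in \cite{EGM}. The exchange of $a$ and $c$ is the classical reduction step for binary forms. The recursion in $\rho$ is modeled on the descent in \cite{De,Wa}, but we prove it directly.

\section{Notations and setup}\label{term}
The absolute value on $\bar F$ satisfies $|\pi|=q^{-1}$. We use the Haar measures on $F$ and $E$ for which $\pi\CO_F$ and $\varpi\CO_E$ have volume $1$. Spaces of polynomials are measured coefficientwise, and $*$ acts on their coefficients. The coefficient of $x^i$ in $h$ is $h_i$. For $c$ monic of degree $m$, we identify $E[x]/c$ with the space $E[x]_{<m}$ of polynomials of degree less than $m$.

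\subsection{Nilpotent orbits}\label{sign}
Let $\Lh=\varpi\tLg(F)$ be the space of self-adjoint operators on $\til V$. For $\til N$ as in Theorem \ref{main}, put $N=\varpi\til N\in\Lh$, $n_1=n-m$ and $n_2=m$. By the usual normal form \cite[IV.2]{SS}, $\til V$ is the orthogonal sum of two Jordan blocks with bases $N^ie_s$ ($0\le i<n_s$, $s=1,2$), where
\[\pair{N^ie_s}{N^je_s}=\begin{cases}\alpha_s&\text{if }i+j=n_s-1,\\0&\text{otherwise.}\end{cases}\]
Since $-\pi$ is a norm from $E$, we may take $\alpha_s\in\CO_F^\times$. (If $m=0$, take $e_2=0$ and $\alpha_2=1$.) Put
\[\alpha=-\alpha_1\alpha_2,\]
and let $\epsilon=\epsilon(\til N)$ be $1$ if $\alpha$ is a square modulo $\pi$, and $-1$ otherwise.

Hermitian spaces of a given dimension are classified by their determinant modulo norms. So the only constraint on the $\alpha_s$ is that $\prod_s(-1)^{\floor{n_s/2}}\alpha_s^{n_s}$ equal $(-1)^{\floor{n/2}}$ modulo norms. For $m$ odd and $n$ even, this says $\epsilon=1$. For $m$ and $n$ odd, it says that $\alpha_2$ is a norm, and the two classes of $\alpha_1$ give two orbits of opposite sign. This proves the last two assertions of Theorem \ref{main}.

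\begin{remark}
In \cite[Sec.~4]{Tsai} the orbits are labeled by discriminants. When $n$ and $m$ are odd and $-1$ is a square in $k$, the orbit called $\til N_m$ there is the one with $\epsilon=1$. When $-1$ is not a square, matching the labels depends on sign conventions for discriminants, so we use $\epsilon$ itself as the label. For both parities of $n$, our $C_T$ is the curve in the introduction of \cite{Tsai}.
\end{remark}

\subsection{Polynomials and volumes}
For $\rho>0$ put $\|h\|_\rho=\max_i|h_i|\rho^i$. We use two standard facts about Newton polygons.

\begin{itemize}
\item[(N1)] Let $D$ be the open (resp.\ closed) disc of radius $\rho$ about $0$. The number of zeros of $h\ne0$ in $D$ is the least (resp.\ greatest) $i$ with $|h_i|\rho^i=\|h\|_\rho$. The monic polynomial $h^D$ with these zeros is defined over the same field as $h$, and $h/h^D$ has constant absolute value $\|h\|_\rho\,\rho^{-\deg h^D}$ on $D$.
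\item[(N2)] If $c$ is monic with all zeros in the closed disc, and $b=b'+ch$ with $\deg b'<\deg c$, then $\|b\|_\rho=\max(\|b'\|_\rho,\rho^{\deg c}\|h\|_\rho)$.
\end{itemize}

For an analytic map $\phi$ between $F$-vector spaces, $\delta(\phi(z))\,dz$ denotes the Gelfand--Leray measure on the part of $\phi^{-1}(0)$ where $\phi$ is a submersion, extended by zero \cite[Sec.~7.6]{Ig}. It obeys the change of variables formula, and $\delta(A\phi)=|\det A|^{-1}\delta(\phi)$ for an invertible analytic matrix $A$. If $B$ is compact open and $\phi$ is a submersion along $B\cap\phi^{-1}(0)$, then $\phi_*(1_B\,dz)$ has a continuous density near $0$, whose value at $0$ is $\int_B\delta(\phi)\,dz$.

Fix $\alpha\in\CO_F^\times$. Let $P\in F[x]$ be monic of any degree $n\ge0$, and write $Q_b=P-\alpha bb^*$. For $m\ge0$ define
\[Y_m(P)=\{(b,c)\;|\;b\in E[x]_{<m},\ c\in F[x]\text{ monic of degree }m,\ c\text{ divides }Q_b\},\]
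with the measure $\omega_m=\delta(Q_b\bmod c)\,db\,dc$. Let $v_m(P,\rho)\in[0,\infty]$ be the measure of the subset where the zeros of $c$ lie in $|x|\le\rho$ and $\|b\|_\rho\le\rho^{n/2}$. Define $v_m^\circ(P,\rho)$ in the same way with both inequalities strict. In particular $v_0=v_0^\circ=1$.

For $r\in\Z$ put $P^{(r)}(x)=\pi^{2rn}P(\pi^{-2r}x)$. Then
\begin{equation}\label{scale}
v_m(P,q^{2r}\rho)=q^{2rm}\,v_m(P^{(r)},\rho).
\end{equation}
To see this, substitute $b(x)=\pi^{-rn}b'(\pi^{2r}x)$ and $c(x)=\pi^{-2rm}c'(\pi^{2r}x)$. The coefficients of $x^i$ contribute $q^{2r(n-2i)}$ to $db$, $q^{2r(m-i)}$ to $dc$, and $q^{-2r(n-i)}$ to $\delta$. The product over $0\le i<m$ is $q^{2rm}$.

\section{Geometric result via binary hermitian forms}\label{secgeom}
In this section $\til N$ and $\alpha$ are as in subsection \ref{sign}, and $\chi(X)=\det(x-X)$.

\begin{theorem}\label{geom}
Let $\til X\in\tLg(F)$ be regular semisimple and $P=\chi(\varpi\til X)$. For large integers $s$, the volume $v_m(P,q^{2s})$ is a polynomial in $q^{2s}$ with constant term $\Gamma^{st}_{\til N}(\til X)$.
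\end{theorem}

We begin by constructing the slice. Let $\CM$ be the affine space of matrices
\[M=\begin{pmatrix}a/\alpha_1&b\\ b^*&c/\alpha_2\end{pmatrix},\]
where $a,c\in F[x]$ are monic of degrees $n_1,n_2$ and $b\in E[x]_{<m}$. It has the measure $da\,db\,dc$ and the base point $M_0$ given by $(a,b,c)=(x^{n_1},0,x^{n_2})$.

The module $E[x]^2/ME[x]^2$ has the basis $x^ie_s$ ($0\le i<n_s$). We identify it with $\til V$ by $x^ie_s\mapsto N^ie_s$. Multiplication by $x$ becomes an operator $X_M$ with
\[X_{M_0}=N,\qquad \chi(X_M)=\alpha_1\alpha_2\det M=ac+\alpha bb^*.\]
It is self-adjoint for the hermitian form $\pair{u}{v}_M$ defined as the coefficient of $x^{-1}$ in the expansion of ${}^tv^*M^{-1}u$ at infinity. At $M_0$ this is the given form on $\til V$. Write $\pair{u}{v}_M=\pair{S_Mu}{v}$. For $M$ near $M_0$, the binomial series gives a self-adjoint square root of $S_M$, and
\[X_M'=S_M^{1/2}X_MS_M^{-1/2}\in\Lh.\]

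Let $\mathfrak c$ be a complement in $\tLg(F)$ to the centralizer of $N$. It is identified with the tangent space of the orbit of $\til N$, and so carries a Haar measure. With $\mathsf e(Y)=(1+Y/2)(1-Y/2)^{-1}$, define near $(0,M_0)$
\[\Phi:\mathfrak c\times\CM\to\Lh,\qquad\Phi(Y,M)=\Ad(\mathsf e(Y))X_M'.\]
We give $\Lh$ the Haar measure $dX$ of Appendix \ref{norm}.

\begin{lemma}\label{jacobian}
The derivative of $\Phi$ at $(0,M_0)$ is a measure-preserving isomorphism.
\end{lemma}

\begin{proof}
The $N^ie_s$ span a self-dual lattice $\Lambda$. Put $R=\End_{\CO_E}(\Lambda)$, and let $\tLg_0$, $\tLg_{1/2}$, $\Lh_+$ be the associated lattices of Appendix \ref{norm}. Define
\[\partial:R\to\bigoplus_{s=1,2}\Lambda/N^{n_s}\Lambda,\qquad
\partial Z=\Bigl(\sum_{i<n_s}N^{n_s-1-i}ZN^ie_s\Bigr)_{s}.\]
Its kernel is $[R,N]$. Indeed, for $Z=[Y,N]$ the sum telescopes to $-N^{n_s}Ye_s$. Conversely, if the sum equals $-N^{n_s}y_s$ for each $s$, then the rules $Ye_s=y_s$ and $YN^{i+1}e_s=ZN^ie_s+NYN^ie_s$ define $Y\in R$ with $[Y,N]=Z$.

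Extend $\partial$ linearly to $\End(\til V)$. Writing $x$ for the action of $N$, we have
\[\partial(X_M-N)=-\bigl((a-x^{n_1})e_1+\alpha_1b^*e_2,\ \ \alpha_2be_1+(c-x^{n_2})e_2\bigr).\]
Extend scalars to $E$, so that $a,b,b^*,c$ become independent. This formula is then a linear isomorphism in $M-M_0$, and it matches the integral matrices with $\bigoplus_s\Lambda/N^{n_s}\Lambda$. So $R/[R,N]$ is free and is identified with the integral tangent vectors to $\CM\otimes E$.

The derivatives of $X_M$ and $X_M'$ at $M_0$ differ by a commutator with $N$. Taking self-adjoint parts, which is exact because $2$ is a unit, we obtain two facts.
\begin{itemize}
\item[(a)] $\Lh_+\cap[\tLg(F),N]=[\tLg_{1/2},N]$.
\item[(b)] The derivative of $X_M'$ identifies the tangent space of $\CM$ with $\Lh/[\tLg(F),N]$. The image of $\Lh_+$ corresponds to the tangent vectors with coefficients in $\varpi\CO_E$, which form a lattice of volume $1$.
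\end{itemize}
The dual of $\tLg_{1/2}$ for the symplectic form of the orbit consists of the $Y$ with $[Y,\til N]\in\tLg_0$, that is, with $[Y,N]\in\Lh_+$. By (a), the image of $\tLg_{1/2}$ in the tangent space of the orbit is therefore self-dual, and has volume $1$. Since $\Lh_+$ also has volume $1$, the lemma follows from (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
Let $U\subset\mathfrak c$ be a small lattice and $\rho=q^{-2r_0}$ a small radius. Let $B\subset\CM$ be the set where $a$ and $c$ have their zeros in $|x|\le\rho$ and $\|b\|_\rho\le\rho^{n/2}$. These sets form a basis of neighborhoods of $M_0$. Absolute Jacobians are locally constant, so we may assume that $\Phi$ is injective and measure-preserving on $U\times B$, and that $\Phi(\cdot,M_0)$ is a measure-preserving chart of the orbit on $U$. Let $f$ be the characteristic function of $\varpi^{-1}\Phi(U\times B)$.

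If $X_M$ is nilpotent, its Jordan blocks have sizes $n-j$ and $j$, where $x^j=\gcd(a,b,b^*,c)$. Here $j\le m$, with equality only for $M=M_0$. Hence $J(\til N,f)=\vol(U)$, and any other nilpotent orbit $\CO$ meeting the support of $f$ has $j(\CO)<m$. Note that $\dim\CO=n^2-n-2j(\CO)$.

Next let $r\ge r_0$ be so large that the zeros of $P^{(r)}=\chi(\pi^{2r}\varpi\til X)$ lie in $|x|\le\rho$. The map $M\mapsto ac+\alpha bb^*$ is a submersion above $P^{(r)}$, because a common zero of $a,b,b^*,c$ would be a double zero of $P^{(r)}$. By Lemma \ref{Weyl},
\[J^{st}(\pi^{2r}\til X,f)=\vol(U)\int_B\delta(P^{(r)}-ac-\alpha bb^*)\,da\,db\,dc=\vol(U)\,v_m(P^{(r)},\rho).\]
The second equality comes from integrating out $a$ by division with remainder. The condition on $a$ is automatic by (N1), since $ac=P^{(r)}-\alpha bb^*$ is monic of degree $n$ and has norm $\rho^n$.

For large $r$ we may apply (\ref{Shalika}) to $f(\pi^{2r}\,\cdot\,)$. Scaling by $\pi^{2r}$ preserves each nilpotent orbit $\CO$ and multiplies its measure by $q^{-r\dim\CO}$, while it multiplies $|D(\til X)|^{1/2}$ by $q^{-r(n^2-n)}$. Therefore
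\[J^{st}(\pi^{2r}\til X,f)=\sum_\CO q^{-2rj(\CO)}\,\Gamma^{st}_\CO(\til X)J(\CO,f),\]
the sum being over the orbits that meet the support of $f$. Together with (\ref{scale}) this gives
\[v_m(P,q^{2(r-r_0)})=\Gamma^{st}_{\til N}(\til X)+\sum_{j(\CO)<m}q^{2r(m-j(\CO))}\,\Gamma^{st}_\CO(\til X)\frac{J(\CO,f)}{\vol(U)}.\qedhere\]
\end{proof}

\section{Main computation}\label{seccompute}
From here on we work only with polynomials. For monic $P\in\CO_F[x]$ put
\[Z_P(t)=\sum_{m\ge0}v_m(P,1)\,t^m.\]
Note that $v_m(P,1)$ is the measure of the set of $(b,c)\in Y_m(P)$ with $b$ and $c$ integral. Theorem \ref{main} will follow from Theorem \ref{geom} and three propositions.

\begin{proposition}\label{count}
Let $P$ have degree $n$ and reduction $p_T$, and let $\nu\in\{0,1\}$ be congruent to $n$ modulo $2$. Then $Z_P$ and $Z_{x^\nu}$ have finite coefficients, and
\[Z_P(t)=Z_{x^\nu}(t)\prod_{i\in I}\bigl(1+qt^2-\epsilon(\lambda_i+\lambda_i')t\bigr).\]
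\end{proposition}

\begin{proposition}\label{square}
For every monic $P\in\CO_F[x]$ we have $Z_{x^2P}(t)=(1+qt^2)Z_P(t)$.
\end{proposition}

\begin{proposition}\label{radius}
Let $P\in\CO_F[x]$ be monic of degree $n\ge1$, and let $\gamma_j$ be real numbers. Suppose that
\begin{equation}\label{expansion}
v_m(P,\rho)=\sum_{j=0}^m\gamma_j\,v_{m-j}(x^{n-2j},\rho)\qquad(0\le m\le n/2)
\end{equation}
holds, with finite terms, for $\rho=1$. Then it holds for $\rho=q^{2s}$ for all integers $s\ge0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P=\chi(\varpi\til T)$. Expand the product in Proposition \ref{count} and apply Proposition \ref{square}:
\[Z_P=\sum_j\epsilon^ja_j(T)\,t^j(1+qt^2)^{\floor{n/2}-j}Z_{x^\nu}=\sum_j\epsilon^ja_j(T)\,t^jZ_{x^{n-2j}}.\]
This gives (\ref{expansion}) for $\rho=1$ with $\gamma_j=\epsilon^ja_j(T)$. By Proposition \ref{radius} and (\ref{scale}),
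\[v_m(P,q^{2s})=\sum_{j=0}^m\epsilon^ja_j(T)\,q^{2s(m-j)}\,v_{m-j}(x^{n-2j},1)\qquad(s\ge0).\]
The constant term is $\epsilon^ma_m(T)$. By Theorem \ref{geom} it is also $\Gamma^{st}_{\til N}(\til T)$.
\end{proof}

\subsection{Counting points}
\begin{proof}[Proof of Proposition \ref{count}]
Let $P$ be any monic integral polynomial with squarefree reduction $p$; we allow $P=1$ and $P=x$. Consider a residue class of $(b,c)$ modulo $\varpi$ on which $p=ac+\alpha b^2$ in $k[x]$ for some $a$. The derivative of $Q_b\bmod c$ reduces to $(\dot b,\dot c)\mapsto-2\alpha b\dot b-a\dot c$. This is onto $k[x]/c$, because $p$ squarefree forces $\gcd(a,b,c)=1$. By Hensel's lemma, $Q_b\bmod c$ maps the class, which has volume $1$, uniformly onto $\pi\CO_F[x]_{<m}$, which also has volume $1$. So each such class contributes $1$, and
\[v_m(P,1)=\#\{(b,c)\;|\;c\in k[x]\text{ monic of degree }m,\ b\in k[x]/c,\ \alpha b^2=p\}.\]

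The number of $b$ is multiplicative in $c$. For a monic prime $\mathfrak p$ of $k[x]$, put $\eta=\bigl(\frac{\alpha p}{\mathfrak p}\bigr)=\epsilon^{\deg\mathfrak p}\bigl(\frac{p}{\mathfrak p}\bigr)$. If $\eta\ne0$, there are $1+\eta$ solutions modulo each positive power of $\mathfrak p$. If $\eta=0$, there is one solution modulo $\mathfrak p$ and none modulo $\mathfrak p^2$. In all cases the Euler factor is $(1+t^{\deg\mathfrak p})/(1-\eta t^{\deg\mathfrak p})$. Hence
\[Z_P(t)=\frac{1-qt^2}{1-qt}\,L_p(\epsilon t),\qquad L_p(t)=\prod_{\mathfrak p}\Bigl(1-\bigl(\tfrac{p}{\mathfrak p}\bigr)t^{\deg\mathfrak p}\Bigr)^{-1}.\]

The zeta function of the affine curve $y^2=p(x)$ is $L_p(t)/(1-qt)$. Thus $L_1=1/(1-qt)$ and $L_x=1$. The zeta function of $C_T$ is $\prod_{i=1}^g(1-\lambda_it)(1-\lambda_i't)$ divided by $(1-t)(1-qt)$, and $C_T$ has $2-\nu$ points at infinity, all rational. For either parity we get
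\[L_{p_T}(t)=L_{x^\nu}(t)\prod_{i\in I}(1-\lambda_it)(1-\lambda_i't).\]
Replacing $t$ by $\epsilon t$ proves the proposition.
\end{proof}

\subsection{Two changes of variables}
The first one multiplies $b$ by a unit modulo $c$.

\begin{lemma}\label{twist}
Let $u\in(F[x]/c)^\times$ depend analytically on $c$ in an open set, and suppose $P'\equiv u^2P\pmod c$. Over that set, $(b,c)\mapsto(ub\bmod c,c)$ is a measure-preserving bijection from $Y_m(P)$ to $Y_m(P')$.
\end{lemma}

\begin{proof}
Let $\det u$ be the determinant of multiplication by $u$ on $F[x]/c$. The substitution multiplies $db$ by $|\det u|^2$. It multiplies the equation by $u^2$, and so multiplies $\delta$ by $|\det u|^{-2}$.
\end{proof}

The second one is the reduction step. It replaces $c$ by the complementary factor of $Q_b$ inside a disc.

\begin{lemma}\label{key}
Let $D$ be an open or closed disc about $0$, and let $0\le j\le m$. Let $\Omega\subset E[x]_{<m}$ be an open set on which $Q_b$ is non-zero and has exactly $m+j$ zeros in $D$. Write $Q_b=Q_b^DU_b$. The relations
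\[cc'=Q_b^D,\qquad b=b'+c'h\]
define a bijection between the following two sets:
\begin{align*}
&\{(b,c)\in Y_m(P)\;|\;b\in\Omega,\ c\text{ has all zeros in }D\},\\
&\{(b',c',h)\in Y_j(P)\times E[x]_{<m-j}\;|\;b'+c'h\in\Omega,\ c'\text{ has all zeros in }D\}.
\end{align*}
Under this bijection $\omega_m=|U_b(0)|^{j-m}\,\omega_j\,dh$.
\end{lemma}

\begin{proof}
Both sets are in bijection with the set of triples $(b,c,c')$ such that $b\in\Omega$, the polynomials $c,c'$ are monic of degrees $m,j$ with zeros in $D$, and $cc'$ divides $Q_b$. Give this set the measure $\delta(Q_b\bmod cc')\,db\,dc\,dc'$.

Let $a$ be the quotient of $Q_b$ by $c$. Then $Q_b\bmod cc'=(Q_b\bmod c)+c\cdot(a\bmod c')$, so
\[\delta(Q_b\bmod cc')=\delta(Q_b\bmod c)\,\delta(a\bmod c').\]
At a point of our set we have $a=c'U_b$, and the derivative of $a\bmod c'$ with respect to $c'$ is multiplication by $-U_b$ on $F[x]/c'$. By (N1) its determinant has absolute value $|U_b(0)|^j\ne0$. Hence forgetting $c'$ matches the points where the equations are submersive, and takes our measure to $|U_b(0)|^{-j}\omega_m$.

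By symmetry, forgetting $c$ takes it to $|U_b(0)|^{-m}\delta(Q_b\bmod c')\,db\,dc'$. Since $Q_b\equiv Q_{b'}\pmod{c'}$ and $db=db'\,dh$, this is $|U_b(0)|^{-m}\omega_j\,dh$.
\end{proof}

\subsection{Multiplication by a square}
\begin{proof}[Proof of Proposition \ref{square}]
Let $m\ge1$. The locus $c(0)=0$ has measure zero in $Y_m(P)$ and in $Y_m(x^2P)$. Indeed, over $\bar F$ the cone $bb^*\equiv0\pmod c$ is a finite union of $m$-dimensional linear spaces. So every fiber of $(b,c)\mapsto c$ has dimension at most $m$, and the locus has dimension less than $2m$.

We may therefore apply Lemma \ref{twist} with $u=x$. Put $\beta=b_{m-1}$, so that $xb\bmod c=xb-\beta c$. Then $v_m(x^2P,1)$ is the measure of
\[\{(b,c)\in Y_m(P)\;|\;c\text{ and }xb-\beta c\text{ are integral}\}.\]
On the part where $|\beta|\le1$, the second condition says that $b$ is integral. This part contributes $v_m(P,1)$.

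Now suppose $|\beta|>1$. Put $w=b/\beta$, and take congruences modulo $\beta^{-1}\CO_E[x]$. The second condition is $xw\equiv c$, which forces $w$ to be integral. Let $\Omega$ be the set of $b$ with $|\beta|>1$ and $w$ integral, and let $D$ be the closed unit disc. For $b\in\Omega$ we have $-Q_b/(\alpha\beta\beta^*)\equiv ww^*$, which is monic of degree $2m-2$. It follows that $Q_b$ has $2m-2$ zeros in $D$, that $Q_b^D\equiv ww^*$, and that $|U_b(0)|=|\beta|^2$. For $m=1$ there is no possible $c$.

For $m\ge2$ apply Lemma \ref{key} with $j=m-2$, so that $h=\beta x+h_0$ and $cc'\equiv ww^*$. Monic polynomials can be cancelled from congruences, and $c'$ is fixed by $*$. Hence
\[xw\equiv c\iff xc'\equiv w^*\iff xc'\equiv w\iff b'+h_0c'\text{ is integral}.\]
The last condition says that $b'$ and $h_0$ are integral. Conversely, if $b'$, $c'$, $h_0$ are integral and $|\beta|>1$, then $b\in\Omega$. So this part contributes
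\[v_{m-2}(P,1)\int_{\CO_E}dh_0\int_{|\beta|>1}|\beta|^{-4}d\beta
=v_{m-2}(P,1)\cdot q\sum_{l\ge1}(q^{l+1}-q^l)q^{-2l}=q\,v_{m-2}(P,1).\qedhere\]
\end{proof}

\begin{remark}
We now know that $Z_{x^{2g+1}}=(1+qt^2)^g(1-qt^2)/(1-qt)$. The coefficients of this series, with $g-m'$ in place of $g$, agree with the nilpotent orbital integrals found in \cite[Prop.~4.4]{Tsai}.
\end{remark}

\subsection{Change of radius}
Proposition \ref{radius} rests on the following recursion. The values of its coefficients will not be needed.

\begin{lemma}\label{wall}
Fix $\rho>0$ and $\alpha$. There are finite constants $K_l(n)$, for $0\le2l\le n$, such that for every monic $P$ of degree $n$ with all zeros in $|x|<\rho$,
\[v_m(P,\rho)=\sum_{j=0}^mK_{m-j}(n-2j)\,v_j^\circ(P,\rho)\qquad(0\le m\le n/2).\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|=\|\cdot\|_\rho$, and let $D$ be the open disc of radius $\rho$. Factor $c=c_<c_=$, where the zeros of $c_<$ lie in $D$ and those of $c_=$ on the circle $|x|=\rho$. Let $l=\deg c_=$, and let $b_<$, $b_=$ be the remainders of $b$ modulo $c_<$, $c_=$.

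The multiplication map $(c_<,c_=)\mapsto c$ and the Chinese remainder map $F[x]/c\to F[x]/c_<\times F[x]/c_=$ both have Jacobian $\pm\Res(c_<,c_=)$. In passing to the new variables, $dc$, $db$ and $\delta$ acquire the powers $1$, $-2$ and $1$ of its absolute value. Thus $\omega_m=\omega_{m-l}\,\omega_l$.

\emph{The factor on the circle.} By (N2), $\|\cdot\|$ is a submultiplicative norm on $E[x]/c_=$. Since $|c_=(0)|=\rho^l$, we have $\|x^{-1}\|\le\rho^{-1}$ there, so multiplication by $x$ scales the norm by exactly $\rho$. A monic polynomial over $F$ of degree $e$ with zeros in $D$ equals $x^e(1+w)$ in $F[x]/c_=$, with $\|w\|<1$. The binomial series gives $1+w=\sigma^2$, where multiplication by $\sigma$ is an isometry. We apply this twice.

First, multiplication by $c_<$ scales the norm on $E[x]/c_=$ by $\rho^{m-l}$. Writing $b=b_<+c_<h$ with $h\equiv c_<^{-1}(b_=-b_<)$, we see from (N2) that $\|b\|=\max(\|b_<\|,\|b_=\|)$. So the set measured by $v_m(P,\rho)$ is a disjoint union, over $l$, of products of a set of pairs $(b_<,c_<)$ and a set of pairs $(b_=,c_=)$.

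Second, $P\equiv x^\nu u^2\pmod{c_=}$, where $\nu=n-2\floor{n/2}$ and $u=x^{\floor{n/2}}\sigma$. By Lemma \ref{twist}, the set of pairs $(b_=,c_=)$ has the same measure for $P$ as for $x^\nu$. Call this measure $\kappa_l(\nu)$. It is finite, because the set is compact and the equation is submersive on it, $b_=$ being invertible modulo $c_=$.

\emph{The factor in the disc.} Put $m'=m-l$, and write $(b,c)$ for $(b_<,c_<)$. The pairs with $\|b\|<\rho^{n/2}$ contribute $v_{m'}^\circ(P,\rho)$. For $1\le i\le m'$, let $\Omega_i$ be the set of $b\in E[x]_{<m'}$ that have norm $\rho^{n/2}$ and exactly $m'-i$ zeros in $D$. We have $\|P-x^n\|<\rho^n$ and $\deg bb^*<n$. So by (N1), for $b\in\Omega_i$ the polynomial $Q_b$ has norm $\rho^n$ and exactly $2(m'-i)$ zeros in $D$. It has no divisor $c$ of the required kind unless $j=m'-2i\ge0$.

In that case Lemma \ref{key} applies, with $|U_b(0)|=\rho^{n-2j-2i}$. As $\|c'-x^j\|<\rho^j$, the terms of maximal size in $b=b'+c'h$ are those of $b'+x^jh$. Hence $b\in\Omega_i$ if and only if
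\[\|b'\|<\rho^{n/2},\qquad\|h\|=\rho^{(n-2j)/2},\qquad h\text{ has exactly $i$ zeros in }D.\]
The conditions on $h\in E[x]_{<2i}$ define a bounded set that depends only on $i$ and $n-2j$. So $\Omega_i$ contributes $\mu_i(n-2j)\,v_j^\circ(P,\rho)$, where $\mu_i(n-2j)$ is $\rho^{-2i(n-2j-2i)}$ times the volume of that set. With $\mu_0=1$, we have shown
\[v_m(P,\rho)=\sum_{j+2i+l=m}\kappa_l(\nu)\,\mu_i(n-2j)\,v_j^\circ(P,\rho).\]
Since $\nu$ is also the parity of $n-2j$, this has the required form.
\end{proof}

\begin{proof}[Proof of Proposition \ref{radius}]
Put $\theta=q^{1/n!}$. For $2m\le n$, the conditions defining $v_m(P,\rho)$ are
\[|c_i|^{1/(m-i)}\le\rho,\qquad|b_i|^{2/(n-2i)}\le\rho\qquad(0\le i<m).\]
The left sides lie in $\theta^\Z\cup\{0\}$. Hence $v_m^\circ(P,\rho)=v_m(P,\rho/\theta)$ for $\rho\in\theta^\Z$, and the same holds for the volumes of $x^{n-2j}$ in (\ref{expansion}).

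Suppose $\rho>1$ is a power of $\theta$ and (\ref{expansion}) holds with finite terms at $\rho/\theta$. Applying Lemma \ref{wall} first to $P$ and then to each $x^{n-2j}$, we get
\[v_m(P,\rho)=\sum_{j=0}^m\gamma_j\sum_{i=j}^mK_{m-i}(n-2i)\,v_{i-j}(x^{n-2j},\rho/\theta)=\sum_{j=0}^m\gamma_j\,v_{m-j}(x^{n-2j},\rho),\]
again with finite terms. By induction (\ref{expansion}) holds at every non-negative power of $\theta$, and in particular at $q^{2s}$.
\end{proof}

\appendix
\section{Normalization of measures}\label{norm}
We use the normalization of \cite[App.~A]{Tsai}. Let $\psi$ be a character of $F$ that is trivial on $\pi\CO_F$ and non-trivial on $\CO_F$. The space $\tLg(F)$ and its Cartan subalgebras carry the measures that are self-dual for $\psi(\tr(YZ))$, and the corresponding groups carry the matching measures. For regular semisimple $\til X$ with eigenvalues $y_1,\dots,y_n$, put $D(\til X)=\prod_{i\ne j}(y_i-y_j)$ and
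\[J(\til X,f)=|D(\til X)|^{1/2}\int_{\tG(F)/\tG_{\til X}(F)}f(\Ad(h)\til X)\,dh.\]
The orbit of a nilpotent $\til N$ has the invariant measure that is self-dual on its tangent space for $\psi(\tr([Y,Z]\til N))$.

For a self-dual lattice $\Lambda\subset\til V$ with $R=\End_{\CO_E}(\Lambda)$, put
\[\tLg_0=\tLg(F)\cap R,\qquad\tLg_{1/2}=\tLg(F)\cap\varpi R,\qquad\Lh_+=\Lh\cap\varpi R=\varpi\tLg_0.\]
In an orthogonal basis of $\Lambda$ one sees entry by entry that $\tLg_0$ and $\tLg_{1/2}$ are dual to each other, and that the index is $q^{n(n-1)/2}$. Thus $\tLg_0$ has volume $q^{n(n-1)/4}$. Let $dX$ be the measure on $\Lh$ obtained by transporting that of $\tLg(F)$ along $\varpi$ and multiplying by $q^{-n(n-1)/4}$. Then $\Lh_+$ has volume $1$ for every $\Lambda$.

\begin{lemma}\label{Weyl}
Let $f\in C_c^\infty(\tLg(F))$ and let $\til X$ be regular semisimple. The push-forward of $f(\varpi^{-1}X)\,dX$ under $\chi$ has a continuous density near $\chi(\varpi\til X)$, whose value there is $J^{st}(\til X,f)$.
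\end{lemma}

\begin{proof}
By the Weyl integration formula, each orbit in the stable orbit of $\til X$ contributes
\[q^{-n(n-1)/4}|D(H)|^{1/2}J(H,f)\,dH,\]
where $H$ varies near a representative of that orbit in its Cartan subalgebra. The trace form there is $\sum y_i^2$. So $dH$ is the measure attached to $dy_1\wedge\dots\wedge dy_n$ and the self-dual measure on $F$, which is $q^{-1/2}$ times the measure of Section \ref{term}. The coefficients of $P=\prod_i(x-\varpi y_i)$ have Jacobian $\pm\varpi^{n(n+1)/2}\prod_{i<j}(y_i-y_j)$. Hence
\[dP=q^{n/2}q^{-n(n+1)/4}|D(H)|^{1/2}dH=q^{-n(n-1)/4}|D(H)|^{1/2}dH,\]
and the contribution is $J(H,f)\,dP$, with $J(H,f)$ locally constant in $H$.
\end{proof}

\end{document}
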